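\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb{R}_+^*}

\begin{document}

\title[A cocycle proof of the discrete-time Matsumoto--Yor theorem]
{A cocycle proof of the discrete-time\\ Matsumoto--Yor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J10, 62E10; Secondary 60B15}
\keywords{Cocycle, Generalized Inverse Gaussian distributions, Intertwining relation, Matsumoto--Yor theorem}

\begin{abstract}
H\'erent showed that the Generalized Inverse Gaussian laws $GIG(\lambda,a,a)$ are exactly the laws with $\mathcal{C}^1$ density for which the corner entry of a certain random walk on triangular $2\times 2$ matrices meets the Rogers--Pitman criterion. We give a short, self-contained proof of this theorem. The criterion forces the logarithmic derivative of the density to extend to a cocycle on a semigroup of matrices. One commutation relation shows that these cocycles form a plane, whose two coordinates are the parameters of the GIG law.
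\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and literature}

Let $(B_t : t\geq 0)$ be a real Brownian motion with constant drift. Matsumoto and Yor \cite{MY1}, \cite{MY2} discovered that
$$\mathcal{Z}_t := e^{B_t}\int_0^t e^{-2B_s}\,ds$$
is Markov in its own filtration, and that the law of $e^{B_t}$ given $(\mathcal{Z}_s : s\leq t)$ is a Generalized Inverse Gaussian (GIG) law which depends on $\mathcal{Z}_t$ alone. Their result is the exponential counterpart of Pitman's theorem \cite{Pitman}. Conditional laws of this kind are the basis of the criterion of Rogers and Pitman \cite{RogersPitman} for Markov functions.

Chhaibi \cite{Chhaibi} realized $\mathcal{Z}_t$ as the corner entry of a process of triangular matrices, and his work contains early discrete-time statements (th.~5.6.8 and 5.6.9 in \cite{Chhaibi}). Other discrete-time versions are due to Arista, Bisi and O'Connell \cite{ABO} and to Rapenne and Sabot \cite{RapenneSabot}. We are concerned with the version of H\'erent \cite{Herent}. Given i.i.d.\ positive random variables $(\gamma_n)_{n\in\mathbb{N}}$, put
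\begin{equation}\label{model}
\begin{pmatrix} X_n & 0\\ Z_n & X_n^{-1}\end{pmatrix} := g(\gamma_0)\cdots g(\gamma_{n-1}),
\quad\text{where}\quad
g(y) := \begin{pmatrix} y & 0\\ 1 & y^{-1}\end{pmatrix}.
\end{equation}
The main theorem of \cite{Herent} (th.~4.2) deals with increments having a $\mathcal{C}^1$ density. It says that some Markov kernel $\Lambda$ satisfies
\begin{equation}\label{RP}
\mathbb{P}(X_n\in dx \mid Z_1,\dots,Z_n) = \Lambda(Z_n,dx)\quad\text{a.s.}
\end{equation}
for all $n\geq 1$ if and only if $\gamma_0$ has a law $GIG(\lambda,a,a)$. In that case $(Z_n)$ is a Markov chain, and $\Lambda$ intertwines it with $(X_n)$.

For the sufficient condition a short proof is already available: Chhaibi and Defosseux \cite{CD}, who extend it to Jordan algebras, reduce it to a change of variables in a single step of the walk. The necessary condition is the harder half, and the only proof we know of is the original one. There, a five-term functional equation is derived for the logarithmic derivative of the density. A first substitution gives a symmetry under $x\mapsto 1/x$ and leads to an auxiliary function $\varphi$. A second one relates $\varphi(2x)$ to $\varphi(x)$. This last equation is solved by iterating it, evaluating an infinite product and a series, and using the continuity of $\varphi$ at $0$ (Proposition~4.1 and Lemma~9.2 in \cite{Herent}).

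\subsection{Contributions of this work}

We prove the whole equivalence, and what is new is the proof of the necessary condition. Like H\'erent, we compare the times $2$ and $3$ and take a logarithmic derivative. We then read the result in terms of matrices. If $\rho$ is the logarithmic derivative of the density of $\gamma_0$ with respect to $dy/y$, it says that one and the same function $F$ satisfies
$$F\big(g(y_0)\cdots g(y_{n-1})\big)=\sum_{k=0}^{n-1}\frac{\rho(y_k)}{(y_0\cdots y_{k-1})^{2}}\qquad\text{for } n=2 \text{ and } n=3.$$
The products of two matrices $g(y)$ already fill a semigroup, so $F$ is a cocycle on this semigroup. A few lines of algebra show that every cocycle is a combination of $z/x$ and $x^{-2}-1$, where $(x,z)$ is the first column of the matrix. Hence $\rho(y)$ is a combination of $1/y$ and $y^{-2}-1$, which is the GIG law.

This replaces the substitutions, the iteration and the passage to the limit. No information on the density near $0$ or $+\infty$ is needed. We also prove, instead of assuming it, that the density does not vanish. The other results of \cite{Herent} (Dufresne identity, reconstruction, scaling limit) are not revisited here.

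\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the change of variables used in both directions. Section~\ref{sec:markov} gives the sufficient condition, with the Markov property and the intertwining relation. In Section~\ref{sec:char} we prove the necessary condition and conclude. The cocycles are computed in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\Rp=(0,+\infty)$ and $m(dx):=dx/x$. \emph{All densities are taken with respect to $m$ and its tensor powers.} The density of $\gamma_0$ is denoted by $p$. It is $\mathcal{C}^1$ on $\Rp$ exactly when the Lebesgue density $p(y)/y$ is. In \cite{Herent} the corner entry of $g(y)$ may be any constant $\delta\neq 0$. This only multiplies $Z_n$ by $\delta$, so nothing is lost by taking $\delta=1$.

\subsection{One step of the random walk}

The walk \eqref{model} lives in the semigroup
$$S:=\left\{ h(x,z):=\begin{pmatrix} x&0\\ z&x^{-1}\end{pmatrix} \ :\ x,z>0\right\},$$
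and starts from $X_1=\gamma_0$, $Z_1=1$. One has $h(x,z)g(y)=h(x',z')$ with
\begin{equation}\label{step}
x'=xy,\qquad z'=zy+\frac1x,\qquad\text{and therefore}\qquad xz'=zx'+1 .
\end{equation}

\begin{lemma}\label{lem:step}
For each $z>0$, the map $T_z:(x,y)\mapsto(z',x')$ is a bijection of $(\Rp)^2$ which preserves $m^{\otimes 2}$. Both $T_z$ and $T_z^{-1}$ are smooth, jointly with $z$.
\end{lemma}

\begin{proof}
The map is $(x,y)\mapsto(x,xy)$ followed by $(x,x')\mapsto((zx'+1)/x,\,x')$. Each of these fixes one coordinate and acts on the other by $t\mapsto Ct$ or $t\mapsto C/t$, where $C>0$ is a smooth function of $z$ and of the fixed coordinate. Such maps preserve $m$.
\end{proof}

\subsection{A change of variables}

Let $n\in\{2,3\}$. For $y_0,\dots,y_{n-1}>0$ and $1\leq k\leq n$, define $x_k,z_k$ by $h(x_k,z_k)=g(y_0)\cdots g(y_{k-1})$, and put $x_0:=1$. As in \cite{Herent}, we use the map
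$$\Phi_n:(y_0,\dots,y_{n-1})\mapsto(z_2,\dots,z_n,x_n).$$
We have $(z_2,x_2)=T_1(y_0,y_1)$ and $(z_3,x_3)=T_{z_2}(x_2,y_2)$. By Lemma~\ref{lem:step}, $\Phi_n$ is thus a diffeomorphism of $(\Rp)^n$ preserving $m^{\otimes n}$, and $(Z_2,\dots,Z_n,X_n)$ has density
\begin{equation}\label{pn}
p_n(z_2,\dots,z_n,x_n):=p(y_0)\cdots p(y_{n-1}).
\end{equation}
Since $\Phi_2$ is onto, we also get
\begin{equation}\label{two}
S=\{g(y_0)g(y_1)\ :\ y_0,y_1>0\}.
\end{equation}

\begin{lemma}\label{lem:D}
In the coordinates $(z_2,\dots,z_n,x_n)$, let $D:=z_n\,\partial/\partial x_n$. Then $Dy_k=x_k^{-2}$ for $0\leq k<n$.
\end{lemma}

\begin{proof}
We have $Dx_n=z_n$, so the relation $x_kz_{k+1}=z_kx_{k+1}+1$ gives $Dx_k=z_k$ for $k=n-1,\dots,1$. In particular $Dy_0=Dx_1=1$. For $k\geq1$, applying $D$ to $z_{k+1}=z_ky_k+1/x_k$ gives $0=z_kDy_k-z_kx_k^{-2}$.
\end{proof}

Up to parametrization, the flow of $D$ is the geometric crystal action studied in \cite{Chhaibi}. We shall not use this fact.

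\section{Markov property and intertwining relation for GIG increments}\label{sec:markov}

Fix $\lambda\in\mathbb{R}$ and $a>0$. With the Macdonald function $K_\lambda(t):=\frac12\int_0^{+\infty} x^\lambda e^{-\frac t2(x+\frac1x)}\,m(dx)$, set
$$\ell(z,x):=\frac{x^\lambda\, e^{-\frac{a^2}{2z}\left(x+\frac1x\right)}}{2K_\lambda(a^2/z)},
\qquad
q(z,z'):=\frac{K_\lambda(a^2/z')}{2K_\lambda(a^2)K_\lambda(a^2/z)}\;e^{-\frac{a^2(z^2+z'^2+1)}{2zz'}} .$$
Each $\ell(z,\cdot)$ is a probability density, and $GIG(\lambda,a,a)$ is by definition the law with density $\ell(1,\cdot)$. Let
$$\Lambda(z,dx):=\ell(z,x)\,m(dx),\qquad Q(z,dz'):=q(z,z')\,m(dz'),$$
and let $P(x,\cdot)$ be the law of $x\gamma_0$, so that $P$ is the transition kernel of $(X_n)$.

The next proof follows the one-step approach of \cite{CD}. The identity \eqref{energy} is the one-step form of Lemma~3.1 in \cite{Herent}.

\begin{proposition}\label{prop:suff}
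If $\gamma_0\sim GIG(\lambda,a,a)$, then \eqref{RP} holds with this kernel $\Lambda$ for all $n\geq1$. Moreover $(Z_n)_{n\geq1}$ is a Markov chain with transition kernel $Q$, and $\Lambda P=Q\Lambda$.
\end{proposition}

\begin{proof}
In \eqref{step}, divide $xz'=zx'+1$ in turn by $zz'$, $xz$ and $x'z'$:
$$\frac xz=\frac{x'}{z'}+\frac1{zz'},\qquad y+\frac1{xz}=\frac{z'}z,\qquad \frac1y=\frac z{z'}+\frac1{x'z'}.$$
The sum of these equalities is
\begin{equation}\label{energy}
\frac1z\Big(x+\frac1x\Big)+y+\frac1y=\frac1{z'}\Big(x'+\frac1{x'}\Big)+\frac{z^2+z'^2+1}{zz'},
\end{equation}
whence $\ell(z,x)\,p(y)=q(z,z')\,\ell(z',x')$. By Lemma~\ref{lem:step}, for every $z>0$,
\begin{equation}\label{push}
T_z\ \text{ maps the law }\ \Lambda(z,dx)\,p(y)\,m(dy)\ \text{ to }\ Q(z,dz')\,\Lambda(z',dx').
\end{equation}
The total mass shows that $Q$ is a Markov kernel, and the marginal in $x'=xy$ gives $\Lambda P=Q\Lambda$.

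Now \eqref{RP} holds for $n=1$, because $Z_1=1$ and $X_1=\gamma_0$. Suppose that it holds at time $n$. As $\gamma_n$ is independent of $(X_n,Z_1,\dots,Z_n)$, \eqref{push} shows that the law of $(Z_{n+1},X_{n+1})$ given $Z_1,\dots,Z_n$ is $Q(Z_n,dz')\Lambda(z',dx')$. This gives both the Markov property at time $n$ and \eqref{RP} at time $n+1$.
\end{proof}

\section{Characterization of the GIG distributions by a cocycle}\label{sec:char}

GIG laws have many characterizations, surveyed in \cite{KoudouLey}. A well-known one, by an independence property, is due to Letac and Weso\l owski \cite{LW}, and Gyotoku \cite{Gyotoku} recently treated such properties by web geometry. None of these results is used below.

For $h=h(x,z)\in S$ put $\chi(h):=x^{-2}$, so that $\chi(hh')=\chi(h)\chi(h')$. We call $F:S\to\mathbb{R}$ a \emph{cocycle} if
\begin{equation}\label{cocycle}
F(hh')=F(h)+\chi(h)F(h')\qquad\text{for all } h,h'\in S.
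\end{equation}

\begin{proposition}\label{prop:nec}
Suppose that $p$ is $\mathcal{C}^1$ on $\Rp$, and that some Markov kernel $\Lambda$ satisfies \eqref{RP} for $n=2$ and $n=3$. Then $\gamma_0\sim GIG(\lambda,a,a)$ for some $\lambda\in\mathbb{R}$ and $a>0$.
\end{proposition}

\begin{proof}
The first two steps only deal with null sets and with possible zeros of $p$.

\smallskip
\emph{Step 1: proportionality.} By \eqref{RP}, for Lebesgue almost every $(u,z)$, the measures $p_2(z,x)\,m(dx)$ and $p_3(u,z,x)\,m(dx)$ are multiples, possibly zero, of $\Lambda(z,dx)$. So for almost every $(u,v,z)$,
\begin{equation}\label{rank}
p_2(z,\cdot),\quad p_3(u,z,\cdot),\quad p_3(v,z,\cdot)\quad\text{span a space of dimension at most } 1.
\end{equation}
This condition is the vanishing of $2\times2$ minors which are continuous in $(u,v,z)$. It therefore holds for all $u,v,z>0$.

\smallskip
\emph{Step 2: $p$ does not vanish.} The set $O:=\{p>0\}$ is open and nonempty, so it is enough to show that it is closed in $\Rp$. Let $y_0>0$ lie in its closure, choose $y_1,y_2\in O$, and let $(u,z,x):=\Phi_3(y_0,y_1,y_2)$. By \eqref{step}, the first coordinate of $\Phi_3^{-1}$ is
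$$y_0=\frac xz+\frac{z+1}{zu}.$$
For small $|\varepsilon|$, define $\tilde x:=x+\varepsilon z$ and $1/\tilde u:=1/u+\varepsilon z/(z+1)$. The preimages of $(u,z,\tilde x)$ and $(\tilde u,z,x)$ under $\Phi_3$ both have first coordinate $y_0+\varepsilon$, and their other coordinates are in $O$ by continuity. Choose such an $\varepsilon$ with $y_0+\varepsilon\in O$. Then \eqref{rank} and \eqref{pn} give
$$p_3(u,z,x)\,p_3(\tilde u,z,\tilde x)=p_3(u,z,\tilde x)\,p_3(\tilde u,z,x)>0,$$
so $p(y_0)>0$.

\smallskip
\emph{Step 3: the cocycle.} Let $\rho:=p'/p$. Define $F:S\to\mathbb{R}$ by
$$F(h(x,z)):=z\,\partial_x\log p_2(z,x)=z\,\partial_x\log p_3(u,z,x),$$
where the second equality holds for every $u>0$ by \eqref{rank}. By \eqref{pn} and Lemma~\ref{lem:D}, these two expressions read
\begin{align}
F\big(g(y_0)g(y_1)\big)&=\rho(y_0)+y_0^{-2}\rho(y_1),\label{F2}\\
F\big(g(y_0)g(y_1)g(y_2)\big)&=\rho(y_0)+y_0^{-2}\rho(y_1)+(y_0y_1)^{-2}\rho(y_2),\label{F3}
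\end{align}
for all $y_0,y_1,y_2>0$. Subtracting \eqref{F2} from \eqref{F3} and using \eqref{two}, we find
\begin{equation}\label{Fstep}
F(h\,g(y))=F(h)+\chi(h)\rho(y)\qquad\text{for all } h\in S,\ y>0.
\end{equation}
Write any $h'\in S$ as $g(y_0)g(y_1)$. Two applications of \eqref{Fstep}, followed by \eqref{F2}, give
$$F(hh')=F(h)+\chi(h)\big(\rho(y_0)+y_0^{-2}\rho(y_1)\big)=F(h)+\chi(h)F(h').$$
Thus $F$ is a cocycle. Taking $h'=g(y)$ and comparing with \eqref{Fstep}, we get $\rho(y)=F(g(y))$.

\smallskip
\emph{Step 4: conclusion.} Since $g(y)=h(y,1)$, Lemma~\ref{lem:cocycle} provides $\lambda,c\in\mathbb{R}$ such that
$$\rho(y)=\frac\lambda y+c\Big(\frac1{y^2}-1\Big),\qquad\text{that is,}\qquad p(y)=C\,y^\lambda e^{-c\left(y+\frac1y\right)}\ \text{ with } C>0.$$
If $c\leq0$, then $p(y)\geq Cy^\lambda$, which is not $m$-integrable for any $\lambda$. So $c=a^2/2$ with $a>0$.
\end{proof}

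\begin{theorem}[H\'erent, th.~4.2 in \cite{Herent}]\label{thm:main}
Assume that the i.i.d.\ positive random variables $(\gamma_n)_{n\in\mathbb{N}}$ have a density which is $\mathcal{C}^1$ on $\Rp$. The following are equivalent:
\begin{enumerate}
\item some Markov kernel $\Lambda$ satisfies \eqref{RP} for all $n\geq1$;
\item some Markov kernel $\Lambda$ satisfies \eqref{RP} for $n=2$ and $n=3$;
\item $\gamma_0\sim GIG(\lambda,a,a)$ for some $\lambda\in\mathbb{R}$ and $a>0$.
\end{enumerate}
In that case one can take for $\Lambda$ the kernel of Section~\ref{sec:markov}, the process $(Z_n)_{n\geq1}$ is a Markov chain with kernel $Q$, and $\Lambda P=Q\Lambda$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Proposition~\ref{prop:nec} shows that (2) implies (3). Proposition~\ref{prop:suff} shows that (3) implies (1) and the last assertions.
\end{proof}

\begin{rem}
The theorem remains true if $p$ is only continuous on $\Rp$, by the classical device of integrating a functional equation (see \cite{Aczel}). Indeed, Steps 1 and 2 use only continuity. They give $p_3(u,z,\cdot)=e^{k(u,z)}p_2(z,\cdot)$ with $k$ continuous, so by \eqref{pn}, for all $u,x,y>0$,
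$$\log p(y)=k\big(u,\,uy+x^{-1}\big)+\log p_2\big(uy+x^{-1},\,xy\big)-\log p_2(u,x).$$
Integrate against a smooth probability density in $(u,x)$ with compact support in $(\Rp)^2$. In each of the first two terms, the pair of arguments is the image of $(u,x)$ by a diffeomorphism onto an open set, which depends smoothly on $y$. Taking this pair as the variable of integration moves all the dependence on $y$ into a smooth, compactly supported weight. Hence $p$ is smooth, and Steps 3 and 4 apply.
\end{rem}

\section{Appendix}

The lemma below adapts to the semigroup $S$ a standard computation of cocycles on the affine group. Its last step is the usual symmetry argument for equations of the type $\psi(xy)=\psi(x)+x^{\alpha}\psi(y)$, see \cite{Aczel}. No regularity is assumed.

\begin{lemma}\label{lem:cocycle}
If $F:S\to\mathbb{R}$ satisfies \eqref{cocycle}, then there are $\lambda,c\in\mathbb{R}$ such that
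$$F(h(x,z))=\lambda\,\frac zx+c\Big(\frac1{x^2}-1\Big)\qquad\text{for all } x,z>0.$$
\end{lemma}

\begin{proof}
The product in $S$ is $h(x,z)h(x',z')=h(xx',\,zx'+z'/x)$. It follows that $N(h(x,z)):=z/x$ is a cocycle, and that the matrices $\tau_s:=h(1,s)$, $s>0$, satisfy
$$h\,\tau_1=\tau_{\chi(h)}\,h\qquad\text{for all } h\in S.$$
Applying $F$ to this relation gives $\chi(h)F(\tau_1)=F(\tau_{\chi(h)})$. So $F(\tau_s)=\lambda s$ for all $s>0$, with $\lambda:=F(\tau_1)$.

The cocycle $G:=F-\lambda N$ vanishes at every $\tau_s$, so $G(\tau_sh)=G(h)$. Since $\tau_s\,h(x,z)=h(x,z+sx)$, this means that $G(h(x,z))$ depends only on $x$. In particular $G(hh')=G(h'h)$, which by \eqref{cocycle} reads
$$G(h)\,\big(\chi(h')-1\big)=G(h')\,\big(\chi(h)-1\big).$$
Fixing $h'$ with $\chi(h')=2$, we obtain $G=c\,(\chi-1)$ with $c:=G(h')$.
\end{proof}

\end{document}
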